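# Volume Tomography in Loop Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the state of a flat Friedmann-Robertson-Walker (FRW) universe in Loop Quantum Cosmology can be recovered from the probability distributions of the volume alone, during an arbitrarily short interval of relational time. In the reduced phase space model we obtain a reconstruction formula for every density operator of positive energy. We also prove that Gaussian and Schrödinger cat states are singled out among all states by their volume distributions. In solvable Loop Quantum Cosmology we find the exact limit of the method. The volume distributions separate the states whose energy tail satisfies $\mathrm{Prob}(H>e^u)=O(e^{-\theta(u)})$ if and only if $\int^\infty\theta(u)u^{-2}du=\infty$. In particular, a finite energy moment of any positive order suffices, while finiteness of all logarithmic moments does not.

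## 1. Introduction

Quantum tomography describes a state by a family of ordinary probability distributions from which the density operator can be recovered. The symplectic version uses the distributions of all linear combinations of position and momentum [2], and it has been applied to Wheeler-DeWitt cosmology [3]. Berra-Montiel and Molgado [1] brought it to Loop Quantum Cosmology (LQC). Working in the reduced phase space (RPS) quantization of the flat FRW model [4], they computed the tomograms of Gaussian and cat states and recovered the mean volume from them. Their scheme needs a two-parameter family of observables. These mix the Hamiltonian with a logarithmic function of the Hubble variable and have no direct geometric meaning.

Here we ask whether the volume alone is enough. We call the family of its distributions at different relational times the *volume tomogram*. We study it in the model of [1] and in solvable LQC (sLQC) [5], where these probabilities are the basic predictions [6, 7]. They remain well defined even though the mean volume of sLQC is generally infinite [8].

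The idea of letting the dynamics generate the tomographic family goes back to work such as that of Leonhardt and Raymer [9], for a particle with continuous position. Reconstruction from a discrete observable is known for $SU(1,1)$ systems when a two-parameter family of squeezings is available [10]. Recent results on dynamical phase retrieval concern pure states of Schrödinger evolutions [11, 12]. In our problem the observable is discrete, time is the only parameter, and the states may be mixed. Within LQC, the cosmic recall theorems [13, 14] compare dispersions on the two sides of the bounce, but they do not reconstruct the state.

We prove the following statements, in which the tomogram need only be known on some time interval. The first three concern the RPS model and hold for every self-adjoint realization of the volume.

**(A)** Every density operator of positive energy is recovered from its volume tomogram by formula (13). The same then holds for its Wigner function and its symplectic tomogram.

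**(B)** The Gaussian and cat states of [1], which contain both signs of the energy, share their volume tomogram with no other density operator.

**(C)** There exist two different density operators with the same volume tomogram at all times.

The last two concern sLQC, where the energy is always positive. For a nondecreasing $\theta:[0,\infty)\to[0,\infty)$, let $\mathcal S_\theta$ be the set of density operators with $\mathrm{Prob}(H>e^u)=O(e^{-\theta(u)})$.

**(D)** The volume tomogram is injective on $\mathcal S_\theta$ if and only if $\int_1^\infty\theta(u)u^{-2}du=\infty$.

**(E)** A state with a finite volume moment of some positive order, at a single instant, shares its volume tomogram with no other density operator.

The tools are classical. We invert a Radon-type transform through its Mellin transform, in the spirit of Cormack [15], and we use the gap theorem of Levinson and Beurling [16, 17]. Kamiński [8] earlier combined positivity of the frequency with analyticity in the energy to study the domain of the volume.

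Section 2 recalls the two models, and Section 3 collects the phase space formulas we need. Section 4 contains the proofs, and Section 5 our conclusions.

## 2. Dynamics in Loop Quantum Cosmology

### 2.1 Classical dynamics

We consider the flat FRW model with a massless scalar field, which serves as the clock $t$. After absorbing constants, the reduced Hamiltonian is $H=p\sin q$. Here $q\in(0,\pi)$ is the Hubble variable and $p$ is proportional to the volume, with a sign that records the orientation of the triad [4]. In the canonical variables $Q=\ln\tan(q/2)$ and $P=p\sin q$, we have $H=P$ and

$$p(t)=P\cosh(Q+t). \tag{1}$$

The level sets of $p(t)$ are straight lines in the plane $(Pe^Q,Pe^{-Q})$, so the classical volume distributions form a Radon transform. In the quantum theory the discreteness of the volume superposes different lines, and this is the difficulty to be overcome.

### 2.2 Quantum dynamics

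In the RPS model the states are functions $\varphi\in L^2(0,\pi)$, or equivalently $\psi(Q)=\sqrt{\sin q}\,\varphi(q)\in L^2(\mathbb R)$. The Hamiltonian is $H=-i\partial_Q$, so $\psi_t(Q)=\psi(Q-t)$ [1, 4]. The volume $p=-i\partial_q$ is self-adjoint under the condition $\varphi(\pi)=e^{i\alpha}\varphi(0)$, for any fixed $\alpha\in[0,2\pi)$. Its eigenvectors are $e_\nu=\pi^{-1/2}e^{i\nu q}$, with $\nu\in\alpha/\pi+2\mathbb Z$. Unless $\alpha\in\{0,\pi\}$, the value $|\nu|$ already determines $\nu$.

In sLQC we use the usual lattice and inner product [6]. States are square summable sequences $\psi_n$, $n\ge1$, and the volume is proportional to $n$. The Hamiltonian $H=p_\phi/\sqrt{12\pi G}$ is the positive square root of

$$(H^2\psi)_n=2n^2\psi_n-(n+\tfrac12)\sqrt{n(n+1)}\,\psi_{n+1}-(n-\tfrac12)\sqrt{n(n-1)}\,\psi_{n-1}. \tag{2}$$

This matrix is essentially self-adjoint, since its formal zero mode $n^{-1/2}\sum_{k\le n}(2k-1)^{-1}$ is not square summable. Its eigenfunctions are known [6], and we write them through the Meixner-Pollaczek functions [18]

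$$h_j(E)=\sqrt{2(j+1)/\pi}\;|\Gamma(1+iE)|\;i^j\,{}_2F_1(-j,1+iE;2;2),\qquad j\ge0 .$$

These form a real orthonormal basis of $L^2(\mathbb R)$, have parity $(-1)^j$, and satisfy

$$2Eh_j=\sqrt{(j+1)(j+2)}\,h_{j+1}+\sqrt{j(j+1)}\,h_{j-1}.$$

Applying this recurrence twice reproduces (2). Hence $H$ is multiplication by $E$ on $L^2(0,\infty)$, and the volume eigenvectors are $e_n=(-1)^n\sqrt2\,h_{2n-1}$.

## 3. Phase space Quantum Mechanics

### 3.1 Slices of the density operator

Let $D=\sum_k\lambda_k|\psi_k\rangle\langle\psi_k|$ be self-adjoint and of trace class. Throughout we write $E_\pm=E\pm\omega/2$ and $a=|\omega|/2$. In the energy representation we define the slices

$$f_\omega(E)=\sum_k\lambda_k\,\psi_k(E_+)\overline{\psi_k(E_-)} . \tag{3}$$

They determine $D$ and satisfy $f_{-\omega}=\overline{f_\omega}$. By the Cauchy-Schwarz inequality, $\omega\mapsto f_\omega$ is continuous in $L^1$, and for a state

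$$\int_{|E|>R}|f_\omega|\,dE\le\mathrm{Prob}(|H|>R-a). \tag{4}$$

If $D$ is supported on positive energies, then $f_\omega(E)=0$ for $E<a$. This gap is what makes reconstruction possible.

In the RPS model, let $D(Q,Q')$ be the kernel of $D$. Then

$$d_\omega(y):=\int f_\omega(E)e^{iEy}dE=\int e^{-i\omega u}D(u+\tfrac y2,u-\tfrac y2)\,du=\mathrm{tr}\,De^{i(yP-\omega Q)}. \tag{5}$$

This is the characteristic function, whose Fourier transforms give the Wigner function and the symplectic tomogram of [1].

### 3.2 Integral formulas

We write $\zeta=\xi+i\tau$ and

$$\Lambda(\zeta,E)=\Gamma(\zeta+iE)\Gamma(\zeta-iE),\qquad g(\zeta)=\Lambda(\zeta,\omega/2).$$

Note that $1/g$ is entire. Euler's beta integral and the reflection formula give, for $0<\xi<\frac12$,

$$\int_{\mathbb R}\frac{e^{i\omega u}\,du}{\cosh^{2\zeta}u}=\frac{2^{2\zeta-1}g(\zeta)}{\Gamma(2\zeta)},\qquad
\int_0^\infty\frac{e^{iEy}\,dy}{\sinh^{2\zeta}(y/2)}=\frac{2^{2\zeta}}{\pi}\Gamma(1-2\zeta)\Lambda(\zeta,E)\sin\pi(\zeta+iE). \tag{6}$$

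For bounded $\xi$, and at a fixed distance from the poles, Stirling's formula gives

$$|\Lambda(\zeta,E)|\le C(1+|\tau|)^C(1+|E|)^{2\xi-1}e^{-\pi\max(|E|,|\tau|)}. \tag{7}$$

## 4. Quantum Tomography

### 4.1 The volume tomogram

In both models the volume tomogram is

$$W_D(\nu,t)=\langle e_\nu,e^{-iHt}De^{iHt}e_\nu\rangle ,$$

with $\nu=n$ in sLQC. Each $e_\nu$ decays exponentially in the energy representation. In sLQC this is explicit. In the RPS model it holds because $e^{i\nu q(Q)}/\sqrt{\cosh Q}$ is holomorphic and exponentially decreasing in $|\mathrm{Im}\,Q|<\pi/2$. Therefore $W_D$ is real analytic in $t$, and its values on any interval determine it for all times.

Suppose that $D\ne0$ and $W_D=0$. Summing over $\nu$ gives $\mathrm{tr}\,D=0$. If $\sigma$ is of trace class and $\sigma\pm D\ge0$, for instance $\sigma=|D|$, then

$$\rho_\pm=(\sigma\pm D)/\mathrm{tr}\,\sigma \tag{8}$$

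are different states with the same tomogram.

### 4.2 Reconstruction in the reduced phase space model

In this subsection and the next, $\zeta'=\frac12-\zeta$. For $0<\xi<\frac12$ we put $\kappa_\zeta(s)=\sin^{-2\zeta}(s/2)\cos^{-2\zeta'}(s/2)$ and transform the data into

$$\mathcal C_\omega(\zeta)=\int_{\mathbb R}dt\,e^{i\omega t}\int_0^\pi ds\,\kappa_\zeta(s)\sum_\nu W_D(\nu,t)e^{is\nu}. \tag{9}$$

The sum is the expectation value of $e^{isp}$. This operator sends $\varphi(q)$ to $\varphi(q+s)$ if $q+s<\pi$, and to $e^{i\alpha}\varphi(q+s-\pi)$ otherwise. Since $\kappa_\zeta(\pi-s)=\kappa_{\zeta'}(s)$, the integral over $s$ for a pure state is

$$\iint_{q_1>q_2}\kappa_\zeta(q_1-q_2)\,\varphi_t(q_1)\overline{\varphi_t(q_2)}
+e^{i\alpha}\iint_{q_1<q_2}\kappa_{\zeta'}(q_2-q_1)\,\varphi_t(q_1)\overline{\varphi_t(q_2)} .$$

Set $Q_{1,2}=u\pm y/2$. The sine and cosine of $(q_1-q_2)/2$ are $\sinh(y/2)$ and $\cosh u$, each divided by $\sqrt{\cosh Q_1\cosh Q_2}$. Moreover $\varphi\,dq=\psi\,dQ/\sqrt{\cosh Q}$. The square roots cancel because $2\zeta+2\zeta'=1$, and the first term becomes

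$$\int_{\mathbb R}\frac{du}{\cosh^{2\zeta'}(u+t)}\int_0^\infty\frac{\psi(u+y/2)\overline{\psi(u-y/2)}}{\sinh^{2\zeta}(y/2)}\,dy .$$

The second term has the same form, with $\zeta\leftrightarrow\zeta'$ and $y\to-y$ in the wave functions. All integrals, including the one over $t$, converge absolutely with a bound proportional to $\|\psi\|^2$. We may therefore sum over the eigenvectors of $D$, and (5) and (6) give

$$\mathcal C_\omega(\zeta)=g(\zeta')M_+(\zeta)+e^{i\alpha}g(\zeta)M_-(\zeta'), \tag{10}$$

where

$$M_\pm(\zeta)=\frac{2^{-2\zeta}}{\Gamma(2\zeta')}\int_0^\infty\frac{d_\omega(\pm y)\,dy}{\sinh^{2\zeta}(y/2)}
=\frac1\pi\int f_\omega\,\Lambda(\zeta,E)\sin\pi(\zeta\pm iE)\,dE
=\int f_\omega\frac{\Gamma(\zeta\mp iE)}{\Gamma(1-\zeta\mp iE)}\,dE. \tag{11}$$

The second term in (10) is the effect of the discrete spectrum.

We now prove (A). Let $D$ have positive energy and let $\omega\neq0$. From the data we form

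$$Y_\omega(\zeta)=\frac{e^{-i\alpha-i\pi\zeta'}\mathcal C_\omega(\zeta)+e^{i\pi\zeta'}\mathcal C_\omega(\zeta')}{g(\zeta)g(\zeta')} .$$

Inserting (10) and using the identity $e^{i\pi z}\sin\pi(z+iE)+e^{-i\pi z}\sin\pi(z-iE)=e^{-\pi E}\sin2\pi z$, we find

$$Y_\omega(\zeta)=\frac{e^{-i\alpha-i\pi\zeta'}M_+(\zeta)+e^{i\alpha+i\pi\zeta'}M_-(\zeta)}{g(\zeta)}
+\frac{\sin2\pi\zeta'}{\pi g(\zeta')}\int_a^\infty f_\omega e^{-\pi E}\Lambda(\zeta',E)\,dE. \tag{12}$$

The last term is holomorphic for $\xi<\frac12$. In the strip $-1<\xi<\frac12$, the function $M_\pm$ is holomorphic off the ray $\{\pm iE:E\ge a\}$, by (7) and (11). The strip with both rays removed is connected through the gap $|\tau|<a$. Hence the data determine $Y_\omega$ on both sides of the rays, by analytic continuation.

Near the upper ray the only singular contribution to (12) comes from the pole $[(\zeta-iE)\Gamma(1-2iE)]^{-1}$ of the kernel of $M_+$. The jump of this Cauchy integral is a Poisson integral. We conclude that, for almost every $E>a$,

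$$\boxed{\,f_\omega(E)=\frac{i}{2\pi}\,e^{i\alpha+\pi E}\,\Gamma(1-2iE)\,g(iE)\,\lim_{\epsilon\downarrow0}\big[Y_\omega(iE+\epsilon)-Y_\omega(iE-\epsilon)\big].} \tag{13}$$

The slice $f_0$ follows by continuity, and (A) is proved.

For (C), we prescribe

$$M_+(\zeta)=\frac{e^{\zeta^2}\sin2\pi\zeta}{g(\zeta')},\qquad M_-(\zeta')=-e^{-i\alpha}\frac{e^{\zeta^2}\sin2\pi\zeta}{g(\zeta)},$$

so that (10) vanishes. The functions $2^{2\zeta}\Gamma(2\zeta')M_\pm(\zeta)$ are entire, with Gaussian decay in vertical strips. Mellin inversion of (11) in the variable $\sinh(y/2)$ therefore gives a function $d_\omega(y)$ that is smooth in both variables, flat at $y=0$, and rapidly decreasing with all its derivatives.

We multiply it by a bump function of $\omega$ supported in $(1,2)$ and extend it by $d_{-\omega}(-y)=\overline{d_\omega(y)}$. This defines a nonzero self-adjoint $D$ with Schwartz kernel, hence of trace class. For $\omega>0$, uniqueness of the Mellin transform in $\tan(s/2)$ and of Fourier series in $s$ turns $\mathcal C_\omega=0$ into $\int e^{i\omega t}W_D(\nu,t)\,dt=0$. Since $W_D$ is real, it vanishes, and (8) proves (C).

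### 4.3 Gaussian and cat states

The states of [1] have two properties, which are all that we use for (B). The function $\varphi(q)$ is smooth on $[0,\pi]$ and flat at both ends, and $\langle e^{b|H|}\rangle<\infty$ for every $b$. Let $\rho$ be such a state, and let $\rho'$ be any density operator with the same tomogram.

We first show that $\rho'$ also has all exponential moments. Its volume moments are finite at all times. Each eigenvector $\varphi$ with nonzero eigenvalue is therefore smooth on $[0,\pi]$, with $\varphi_t^{(l)}(\pi)=e^{i\alpha}\varphi_t^{(l)}(0)$ for all $l$ and $t$. If $l$ were the lowest order with nonzero boundary values, the evolution would multiply the two sides by $e^{(l+1/2)t}$ and $e^{-(l+1/2)t}$. This is impossible, so $\varphi$ is flat.

On flat functions, $e^{iHt}pe^{-iHt}=\frac12(e^tK_++e^{-t}K_-)$, where $K_\pm=e^{\pm Q/2}Pe^{\pm Q/2}$. Thus $\langle p^{2m}\rangle_t$ is a Laurent polynomial in $e^{2t}$. The sum over eigenvectors may be taken coefficient by coefficient, since the degree is bounded.

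The constant term comes from the words with $m$ factors of each kind. Their sum is a polynomial in $P$ of degree $2m$ with positive leading coefficient. It is even, because the reflection $Q\to-Q$ sends $K_\pm$ to $-K_\mp$. By induction, $\rho$ and $\rho'$ have the same even moments of $H$, and hence the same finite $\langle\cosh bH\rangle$.

Now take $D=\rho-\rho'$ and fix $\omega$. By (4), $f_\omega$ has all exponential moments. Define

$$\Psi_\pm(\zeta)=\int f_\omega(E)e^{\pm\pi E}\frac{\Lambda(\zeta,E)}{g(\zeta)}\,dE,\qquad\xi>0.$$

The imaginary part of $\Gamma'/\Gamma$ is bounded for $\xi\ge\frac14$, so $\partial_E\ln|\Lambda|$ is bounded there. Since $\Lambda/g=1$ at $E=a$, we get $|\Lambda/g|\le Ce^{C|E|}$. Consequently $\Psi_\pm$ are bounded in that half-plane.

For $|E|\le|\zeta|^{1/4}$ we apply Stirling's series to

$$\ln\frac{\Lambda(\zeta,E)}{g(\zeta)}=2\sum_{l\ge1}\frac{(-1)^l(E^{2l}-a^{2l})}{(2l)!}\,\frac{d^{2l}}{d\zeta^{2l}}\ln\Gamma(\zeta).$$

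The remaining values of $E$ contribute less than any power of $1/|\zeta|$. Uniformly for $\xi\ge\frac14$ we obtain

$$\Psi_\pm(\zeta)\sim\sum_{j\ge0}\frac{A_j^\pm}{(\zeta-\frac14)^j},\qquad A_j^\pm=\int f_\omega e^{\pm\pi E}c_j(E^2)\,dE .$$

Here $c_j$ is a polynomial of exact degree $j$, and $c_j(a^2)=0$ for $j\ge1$.

With $\beta=ie^{i\alpha}$, the equation $\mathcal C_\omega=0$ reads

$$X_+(\zeta)=e^{2\pi i\zeta}X_-(\zeta),\qquad X_\pm(\zeta):=\Psi_\pm(\zeta)\mp\beta\Psi_\pm(\zeta'). \tag{14}$$

If $\beta^2\ne1$, we let $\tau\to\pm\infty$ on the line $\xi=\frac14$. This gives $(1\mp(-1)^j\beta)A_j^\pm=0$, so all $A_j^\pm$ vanish.

If $\beta^2=1$, replacing $\zeta$ by $\zeta'$ in (14) gives $X_+=e^{-2\pi i\zeta}X_-$, so $X_\pm=0$. Then $\Psi_\pm$ extend to bounded entire functions and are constant.

In both cases $A_j^\pm=0$ for $j\ge1$. The exponentially integrable functions $(E^2-a^2)f_\omega e^{\pm\pi E}$ thus have vanishing even moments, so both are odd. This forces $f_\omega=0$, which proves (B).

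### 4.4 Tomography in solvable LQC

In sLQC we have

$$W_D(n,t)=2\int e^{-i\omega t}F_{2n-1}(\omega)\,d\omega,\qquad F_j(\omega)=\int_a^\infty f_\omega(E)h_j(E_+)h_j(E_-)\,dE .$$

Each $F_j$ is continuous and integrable, so the tomogram is equivalent to the $F_j$ with odd $j$.

Put $N(E)=|\Gamma(1+iE_+)\Gamma(1+iE_-)|$, and $c=(1-z)/(1+z)$ for $-1<z<1$. Meixner's bilinear generating function [19, §2.5.2] gives

$$\sum_jz^jh_j(E_+)h_j(E_-)=\frac{2N(E)\,c^{i\omega}}{\pi(1+z)^2}\;{}_2F_1(1+iE_+,1-iE_-;2;1-c^2). \tag{15}$$

On the diagonal, Euler's integral bounds the right side by $|\ln c|/(\pi z)$ for $0<z<1$, uniformly in the energy. By Cauchy-Schwarz, the series of absolute values in (15) is then at most $|\ln c|/(\pi|z|)$. This justifies the interchanges below.

We use the Barnes formula [20, §15.6]

$$\int_0^\infty x^{s-1}{}_2F_1(A,B;2;1-x)\,dx=\frac{\Gamma(s)\Gamma(s+2-A-B)\Gamma(A-s)\Gamma(B-s)}{\Gamma(A)\Gamma(B)\Gamma(2-A)\Gamma(2-B)},$$

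with $x=c^2$ and $s=1-\zeta+i\omega/2$. For $0<\xi<1$ it yields

$$\int_{-1}^1c^{1-2\zeta}\sum_jF_jz^j\,dz=\frac{g(\zeta)g(1-\zeta)}{2\pi}\Psi(\zeta),\qquad
\Psi(\zeta):=\int_a^\infty\frac{f_\omega(E)\Lambda(\zeta,E)}{g(\zeta)N(E)}\,dE. \tag{16}$$

The substitution $z\to-z$ sends $c$ to $1/c$, which amounts to $\zeta\to1-\zeta$. The odd $j$ therefore correspond to $\Psi(\zeta)-\Psi(1-\zeta)$. By uniqueness of the Mellin transform,

$$W_D=0\iff\Psi(\zeta)=\Psi(1-\zeta)\quad\text{for all }\omega\text{ and }0<\xi<1. \tag{17}$$

The gap theorem [16, 17] states the following. *If $\eta$ is a finite complex measure on $\mathbb R$ with $\int_1^\infty U^{-2}\ln|\eta|([U,\infty))\,dU=-\infty$, and its Fourier transform vanishes on an interval, then $\eta=0$.*

We also need an elementary remark. If $\int_1^\infty\theta u^{-2}du$ diverges, then so does $\int_1^\infty\min(\theta,u)u^{-2}du$. This is clear if $\theta(u)\le u$ eventually. Otherwise $\theta(U)>U$ for arbitrarily large $U$, and each interval $[U,2U]$ contributes at least $\frac12$.

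Assume now that the integral in (D) diverges. Let $D$ be the difference of two states of $\mathcal S_\theta$ with equal tomograms, and fix $\omega\ne0$. Since $N(E)\asymp(1+E)e^{-\pi E}$, estimate (7) bounds the kernel $\Lambda/(gN)$ in (16) by $Ce^{C|\tau|}E^{2\xi-2}$ on the lines $\xi=-\frac12,\frac12,\frac32$. With $k(\zeta)=e^{(\zeta-1/2)^2}$, we evaluate

$$I(u)=\frac1{2\pi i}\int_{\xi=1/2}\Psi(\zeta)k(\zeta)e^{2u\zeta}\,d\zeta$$

in two ways.

First, for each $E$ we move the contour to $\xi=-\frac12$, crossing the poles $\zeta=\pm iE$. This gives

$$I(u)=\tilde\mu(u)+O(e^{-u}),\qquad\tilde\mu(u)=\int\mu(x)e^{2iux}dx,\qquad
\mu(x)=\frac{f_\omega(|x|)\,\Gamma(2ix)\,k(ix)}{g(ix)N(|x|)} .$$

Here $\mu$ is integrable and vanishes on $(-a,a)$.

Second, (17) allows us to replace $e^{2u\zeta}$ by $e^{2u(1-\zeta)}$. We then keep the contour at $\xi=\frac12$ when $E>e^u$, and move it to $\xi=\frac32$ when $E\le e^u$. No pole is crossed, and

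$$|I(u)|\le C\int_a^\infty|f_\omega(E)|\,e^{-|u-\ln E|}\,dE .$$

Comparing the two evaluations and using (4), we get for large $U$

$$\int_U^\infty|\tilde\mu(u)|\,du\le Ce^{-U/2}+C\int_{\ln E>U/2}|f_\omega|\,dE\le C\big(e^{-U/2}+e^{-\theta(U/3)}\big).$$

Convolving $\mu$ with a narrow smooth bump preserves a gap. It also multiplies $\tilde\mu$ by a Schwartz function with isolated zeros, which makes $\tilde\mu(u)\,du$ a finite measure. The gap theorem and the remark above give $\mu=0$. Thus $f_\omega=0$ for all $\omega\ne0$, and $D=0$. This proves the sufficiency in (D).

To prove (E), we insert

$$2\sqrt{n(n+1)}\,|\psi_n\psi_{n+1}|\le n|\psi_n|^2+(n+1)|\psi_{n+1}|^2$$

in (2). This gives $\|H\psi\|\le2\|n\psi\|$ for finitely supported $\psi$. Splitting a vector at $n=e^{u/2}$, we obtain at every instant

$$\mathrm{Prob}(H>e^u)\le2\,\mathrm{Prob}(n>e^{u/2})+8e^{-u}.$$

If $\langle n^\delta\rangle<\infty$ at one instant, with $0<\delta\le2$, then every state with the same tomogram lies in $\mathcal S_\theta$ with $\theta(u)=\delta u/2$. Hence (E) follows from (D).

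### 4.5 Optimality of the tail condition

It remains to construct two indistinguishable states in $\mathcal S_\theta$ when $\int_1^\infty\theta u^{-2}du<\infty$. In this case $\theta(u)=o(u)$. We look for a function that vanishes on an interval together with its image under the reflection in (17). This resembles de Branges' construction for the Hankel transform [21].

We parametrize a slice as $f_\omega=G(E)N(E)\sinh\pi E$, so that

$$\Psi=\Phi_G/g,\qquad\Phi_G(\zeta)=\int_0^\infty G(E)\sinh(\pi E)\Lambda(\zeta,E)\,dE .$$

We take $\omega$ in a small complex neighbourhood of $(\frac12,\frac32)$.

**The reflection.** For an odd $G_0\in C_c^\infty(\mathbb R)$, define $\Xi(\zeta)=g(\zeta)\Phi_{G_0}(1-\zeta)/g(1-\zeta)$ and

$$TG_0(E)=\frac{2E\cosh\pi E}{\pi^2}\,\frac1{2\pi i}\int_{\xi=-1/4}\Xi(\zeta)\Lambda(-\zeta,E)\,d\zeta . \tag{18}$$

By (7), $\Xi=O(|\tau|^Ce^{-\pi|\tau|})$ as $|\tau|\to\infty$, and $TG_0$ is odd and holomorphic for $|\mathrm{Im}\,E|<\frac14$. Suppose that

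$$\Phi_{G_0}(1+i\omega/2)=\Phi_{G_0}(1-i\omega/2)=0. \tag{19}$$

Then $\Xi$ is holomorphic for $-1<\xi<1$.

Let $\mathrm{Re}\,E$ be large and $|\mathrm{Im}\,E|\le\frac18$. We move the contour in (18) to $\xi=\frac12$. We then insert the integral defining $\Phi_{G_0}$, with integration variable $x$, and continue to $\xi=\frac32$. There are three kinds of contribution:

- The poles $\zeta=\pm iE$ and $\zeta=1\pm iE$ give $O(|E|^Ce^{-\pi\mathrm{Re}E})$.
- The final line gives $O(|E|^{-3})$, by (7).
- The poles $\zeta=1\pm ix$ give the main term, through $\Lambda(z,E)=2\pi E^{2z-1}e^{-\pi E}(1+O(1/|E|))$.

Therefore, locally uniformly in $\omega$,

$$TG_0(E)=E^{-2}\int_{\mathbb R}B(x)G_0(x)e^{-2ix\ln\mathrm{Re}E}\,dx+O(|E|^{-3}). \tag{20}$$

Here $B(x)$ is a constant multiple of $\sinh(\pi x)\Gamma(-2ix)g(1+ix)/g(-ix)$. It is holomorphic and polynomially bounded for $|\mathrm{Im}\,x|\le\frac18$. In particular, $TG_0$ is bounded in that strip and $\int_0^\infty(1+E)|TG_0|\,dE<\infty$.

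We claim that $\Phi_{TG_0}=\Xi$ for $0<\xi<1$. Put $r=\sinh(y/2)$ and $\ell(\zeta)=\Gamma(1-\zeta)/\Gamma(\zeta+\frac12)$. Formula (6), the duplication formula and an integration by parts give

$$\int_0^\infty\sin(Ey)\,r^{-2\zeta}\,dy=\frac{\ell(\zeta)}{\sqrt\pi}\sinh(\pi E)\Lambda(\zeta,E),\qquad0<\xi<1,$$

$$\int_0^\infty\sin(Ey)\,r^{2\zeta-1}\cosh\tfrac y2\,dy=\frac{E\cosh\pi E}{\sqrt\pi\,\ell(\zeta)}\Lambda(-\zeta,E),\qquad-\tfrac12<\xi<0 .$$

Consider

$$S(y)=\frac1{2\pi i}\int\frac{\ell(\zeta)}{\sqrt\pi}\,\Xi(\zeta)\,r^{2\zeta-1}\cosh\tfrac y2\;d\zeta$$

along any vertical line in $-1<\xi<1$. The lines $\xi=\frac34$ and $\xi=-\frac14$ show that $S$ is integrable. By the second formula, $\frac2\pi\int_0^\infty S\sin(Ey)\,dy=TG_0(E)$, and hence $S(y)=\int_0^\infty TG_0(E)\sin(Ey)\,dE$. We integrate this against $r^{-2\zeta}dy$, using Mellin inversion on the left and the first formula on the right. The result is $\Xi=\Phi_{TG_0}$.

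It follows that, under (19), the function $G=G_0+TG_0$ has $\Phi_G/g$ symmetric under $\zeta\to1-\zeta$.

**The gap.** Ingham's theorem [22] says that a nondecreasing $\theta_1$ with $\int_1^\infty\theta_1v^{-2}dv<\infty$ admits bumps of arbitrarily small support whose Fourier transforms are $O(e^{-\theta_1(|v|)})$. We thus choose a smooth even $b\ge0$, supported in $[-\frac12,\frac12]$, with $\int b=1$ and

$$|\hat b(v)|\le C(1+|v|)^{-2}e^{-\theta(2|v|)}. \tag{21}$$

By taking a convolution power of a narrower bump, we may assume (21) for any prescribed number of derivatives of $\hat b$. Let $\chi=b*1_{[-2,2]}$, which equals one on $[-1,1]$. For $j=1,2,3$, let $\chi_j(E)=b(E-3-j)-b(E+3+j)$.

Let $\mathcal X$ be the Banach space of bounded odd holomorphic functions on the rectangle $|\mathrm{Re}\,E|<3$, $|\mathrm{Im}\,E|<\frac18$. For $(V,c)\in\mathcal X\oplus\mathbb C^3$, set $G_0=\chi V+\sum_jc_j\chi_j$ and

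$$L_\omega(V,c)=\big(V+TG_0,\ \Phi_{G_0}(1+i\omega/2),\ \Phi_{G_0}(1-i\omega/2)\big)\in\mathcal X\oplus\mathbb C^2 .$$

By Montel's theorem this is a compact perturbation of $(V,c)\mapsto(V,0,0)$. It is therefore a holomorphic family of Fredholm operators of index one. Locally, the equation $L_\omega(V,c)=0$ reduces to a holomorphic matrix equation with one more unknown than equations. Near a real point $\omega_0$ where that matrix has maximal rank, Cramer's rule gives a nonzero solution holomorphic in $\omega$.

For this solution (19) holds and $V=-TG_0$, so $G=G_0+TG_0$ vanishes on $[-1,1]$. Moreover $G\ne0$. Otherwise $G_0$ would be analytic and compactly supported, hence zero, and then $V$ and $c$ would vanish.

**The tail.** The function $BG_0$ is a finite sum of products $\chi_*A$. Here $\chi_*$ is $\chi$ or some $\chi_j$, and $A$ is holomorphic and polynomially bounded for $|\mathrm{Im}\,x|\le\frac18$. For large fixed $m$, the Fourier transform of $A/(x+i)^m$ is $O(e^{-|v|/8})$, and that of $(x+i)^m\chi_*$ obeys (21).

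Convolving the two and using $\theta(u)=o(u)$, we bound the integral in (20) by $Cu^{-2}e^{-\theta(2u)}$, where $u=\ln\mathrm{Re}\,E$. Cauchy's estimates then show that, for large real $E$, the function $G$ and its first derivatives in $E$ and $\omega$ are

$$O\big(E^{-2}(\ln E)^{-2}e^{-\theta(2\ln(E-1))}\big).$$

**The states.** For real $\omega>0$, we define the kernel $D(E_+,E_-)$ as $GN\sinh\pi E$ times a bump function of $\omega$ supported near $\omega_0$. We extend it to $\omega<0$ by Hermitian symmetry. It is supported on positive energies, because $G=0$ on $[-1,1]$ and $a<1$. The factor $N\sinh\pi E$ and its first derivatives are $O(E)$.

A smooth partition of unity in $E$, subordinate to the intervals $|E-m|\le1$, splits $D$ into self-adjoint blocks $D_m$, each acting on energies in $[m-2,m+2]$. Each block is the product of two Hilbert-Schmidt operators: integration over that interval, and the operator with kernel $\partial_{E_+}D_m$. For large $m$ this gives

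$$\|D_m\|_1\le Cm^{-1}(\ln m)^{-2}e^{-\theta(2\ln(m-2))}.$$

Hence $D$ and $\sigma=\sum_m|D_m|$ are of trace class, $\sigma\pm D\ge0$, and $\mathrm{tr}(\sigma1_{H>e^u})=O(e^{-\theta(u)})$. The symmetry of $\Psi$ gives $F_j(\omega)=0$ for odd $j$ and $\omega>0$, and conjugation gives it for $\omega<0$. So $W_D=0$, and (8) provides two different states of $\mathcal S_\theta$ with the same volume tomogram. This completes the proof of (D).

## 5. Conclusions

The two-parameter family of quadratures used in [1] can be replaced by one geometric observable. In the RPS model, the volume distributions determine all positive-energy states, pure or mixed, and they single out the Gaussian and cat states among all states. In sLQC they separate the states with tail exponent $\theta(u)=u/\ln(e+u)$, but not those with $\theta(u)=u/\ln^2(e+u)$. The observation interval may lie arbitrarily far after the bounce. For these classes, cosmic recall thus extends from dispersions to the whole density operator.

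These results assume exact probabilities. The reconstruction uses analytic continuation, and we claim no stability under noise. Our counterexamples are not shown to be pure, so it remains open whether all pure states of sLQC are separated without a tail condition. It would also be of interest to know whether the threshold in (D) persists for factor orderings that are not exactly solvable.
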